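\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}
\renewcommand{\thethrm}{\Alph{thrm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Infinite set-homogeneous graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A countable hypergraph is \emph{set-homogeneous} if any two isomorphic finite induced subhypergraphs lie in the same orbit of its automorphism group. We show that, taking all $k\geq3$ together, there is exactly one infinite set-homogeneous $k$-uniform hypergraph whose automorphism group is not 2-transitive. This was previously known only for $k\leq 4$. The proof uses set-homogeneity on at most $k+1$ vertices, and this bound is optimal. For $k=2$ we obtain a full classification: a countably infinite set-homogeneous graph is homogeneous unless it is the circular graph $R(3)$ or its complement. We also show that for $k\geq 3$ an infinite set-homogeneous $k$-uniform hypergraph with stable theory is complete or has no edges.
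\end{abstract}

\section{Introduction}
\subsection{Background}
All structures under study are countable, and `$k$-hypergraph' means `$k$-uniform hypergraph'. A structure $M$ is \emph{${\leq}t$-set-homogeneous} if any two isomorphic substructures of size at most $t$ lie in one orbit of $\Aut(M)$. It is \emph{${\leq}t$-homogeneous} if every isomorphism between such substructures extends to an automorphism. We omit the prefix when the condition holds for all $t$.

For finite graphs the two notions agree, by Ronse \cite{ronse}; see also Enomoto \cite{enomoto}. Li, Yin and Zhou \cite{lyz} recently proved that they agree for each fixed $t$. The countably infinite homogeneous graphs were classified by Lachlan and Woodrow \cite{lw}. Droste, Giraudet, Macpherson and Sauer \cite{dgms} found an infinite graph $R(3)$ which is set-homogeneous but not homogeneous. Up to complementation, it is obtained from a countable dense subset of the circle, with no two points at angle $2\pi/3$, by joining points at angle greater than $2\pi/3$. They showed that $R(3)$ and its complement are the only examples which are not ${\leq}3$-homogeneous, and asked whether there are any others. Digraphs are treated in \cite{gmpr}.

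Assari, Hosseinzadeh and Macpherson \cite{ahm} constructed four infinite set-homogeneous hypergraphs $M_3,N_3,M_4,M_6$ which are not homogeneous; the subscript is the edge size. They proved that $M_3$, which is defined from an ordered $C$-relation, is the only infinite ${\leq}4$-set-homogeneous 3-hypergraph whose automorphism group is not 2-transitive. They also proved that there is no such ${\leq}5$-set-homogeneous 4-hypergraph. Section 5.2 of \cite{ahm} asks for the extension to all $k$, repeats the question on graphs, and makes a conjecture on stable hypergraphs. We settle these three questions.

\subsection{The main results}
The first theorem extends Theorems A(i) and B(i) of \cite{ahm} to every edge size.

\begin{thrm}\label{A}
Let $k\geq3$.
\begin{enumerate}
\item[(i)] If $M$ is an infinite ${\leq}(k+1)$-set-homogeneous $k$-hypergraph and $\Aut(M)$ is not 2-transitive, then $k=3$ and $M\cong M_3$.
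\item[(ii)] There is an infinite ${\leq}k$-set-homogeneous $k$-hypergraph whose automorphism group is not 2-transitive.
\end{enumerate}
\end{thrm}

For $k=2$ no assumption on the group is needed.

\begin{thrm}\label{B}
A countably infinite graph is set-homogeneous if and only if it is homogeneous or is isomorphic to $R(3)$ or its complement.
\end{thrm}

\begin{thrm}\label{C}
For $k\geq3$, an infinite set-homogeneous $k$-hypergraph with stable theory is complete or has no edges.
\end{thrm}

We do not prove the analogue of Theorem~\ref{B} for $k\geq3$, which would say that the four examples of \cite{ahm} and their complements are the only ones.

The proof of Theorem~\ref{A} starts, as in \cite{ahm}, from an invariant linear order and the fact that a $(k+1)$-set is determined by its number of edges. This leaves room for at most $k$ non-constant patterns of edges on ordered $(k+1)$-sets. We construct $k$ of them by extremal arguments, and the resulting equality determines them all. A separate argument then excludes $k\geq5$.

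For Theorem~\ref{B} we consider the finite graphs all of whose blow-ups embed in the given graph. They form an amalgamation class, so the Lachlan--Woodrow theorem applies to them. The device of passing to an auxiliary amalgamation class goes back to \cite{lw}.

Section 2 contains preliminaries. Theorems~\ref{A} and \ref{B} are proved in Sections 3 and 4. Section 5 contains the proof of Theorem~\ref{C} and the questions left open.

\subsection{Notation}
Throughout, $G$ is the automorphism group of the structure under discussion, and $G_{(C)}$ is the pointwise stabiliser of $C$. For a $k$-set $S$ we put $E(S)=1$ if $S$ is an edge, and $E(S)=0$ otherwise. A set is \emph{null} if it contains no edge. Subgraphs and embeddings are always induced. We write $A+B$ for the disjoint union of two graphs, $A\vee B$ for their join, and $\overline A$ for the complement. The set of common neighbours of $S$ is $N(S)$. References to Ramsey's theorem include its product and bipartite forms.

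\section{Preliminaries}
\subsection{Some known results}
\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] (McDermott; see \cite[(3.11)]{cameron}) A permutation group on an infinite set which is transitive on 3-subsets but not 2-transitive preserves a linear order.
\item[(ii)] \cite{dgms} The graph $R(3)$ is set-homogeneous. An infinite set-homogeneous graph which is not ${\leq}3$-homogeneous is isomorphic to $R(3)$ or its complement.
\item[(iii)] \cite{ronse} Finite set-homogeneous graphs are homogeneous.
\item[(iv)] \cite{lw} Up to complementation, the countably infinite homogeneous graphs are the disjoint unions of cliques of equal size, the universal homogeneous $K_n$-free graphs ($n\geq3$), and the random graph.
\item[(v)] \cite{olariu} A connected graph which contains a triangle and is not complete multipartite embeds $K_1\vee(K_2+K_1)$.
\item[(vi)] \cite{cs} Let $A$ be a finite complete multipartite graph and $B$ a finite disjoint union of cliques. There is $r$ such that any finite graph embedding neither has a vertex partition $V_0\cup V_1$ with no $K_r$ in $V_0$ and no $\overline K_r$ in $V_1$.
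\end{enumerate}
\end{theorem}

An infinite set-homogeneous hypergraph is $\omega$-categorical. In particular, indiscernible sequences of order type $\mathbb Q$ over finite sets can be found inside it. We use the following results from \cite{chl}; part (iii) is due to Cherlin, Mills and Zilber.

\begin{theorem}\label{chl}
Let $M$ be $\omega$-categorical and $\omega$-stable.
\begin{enumerate}
\item[(i)] $M$ is the union of a chain of finite sets $M_i$ such that tuples from $M_i$ in the same $G$-orbit are in the same orbit of the setwise stabiliser of $M_i$.
\item[(ii)] If $G$ is transitive, there is a $G$-orbit $X\subseteq M^{\rm eq}$ of Morley rank 1 with $\acl(a)\cap X\neq\emptyset$ for all $a\in M$.
\item[(iii)] If $M$ is strongly minimal and $G$ is primitive, the geometry of algebraic closure is degenerate, or is an infinite-dimensional affine or projective geometry over a finite field.
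\end{enumerate}
\end{theorem}

\subsection{Twins}
In this subsection $M$ is an infinite set-homogeneous $k$-hypergraph with $k\geq2$. Vertices $a,b\in S$ are \emph{twins in $S$} if interchanging them is an automorphism of the hypergraph on $S$. This is an equivalence relation. We say that $M$ has \emph{symmetric twins} if the following holds: whenever $C$ is finite and $J\subseteq M\setminus C$ is an infinite set of twins in $C\cup J$, the group $G_{(C)}$ induces $\Sym(A)$ on every finite $A\subset J$.

\begin{lemma}\label{reduce}
Suppose that, for each finite $C$, every indiscernible sequence of distinct vertices over $C$ whose terms have no twin in $C$ is totally indiscernible over $C$. Then $M$ has symmetric twins.
\end{lemma}
\begin{proof}
Given $C$ and $J$, move into $J$ those vertices of $C$ which are twins of the vertices of $J$; this only strengthens the conclusion. Extract from $J$ an indiscernible sequence $I$ over $C$. If $A\subset J$ and $A'\subset I$ have the same large finite size, then $C\cup A\cong C\cup A'$. In these hypergraphs $A$ and $A'$ are the only twin classes with more than $|C|$ elements. So some $g\in G$ has $A^g=A'$ and $C^g=C$. As $G_{(C)}$ induces $\Sym(A')$ on $A'$, it induces $\Sym(A)$ on $A$.
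\end{proof}

\begin{lemma}\label{omegastable}
If $M$ has symmetric twins and the edge formula $E(x,\bar y)$ is stable, then $M$ is $\omega$-stable.
\end{lemma}
\begin{proof}
Let $p$ be a non-realised 1-type over $M$. By local stability theory \cite[Chapter 1]{pillay}, its $E$-type is defined by a Boolean combination $d(\bar y)$ of formulas $E(m,\bar y)$ with $m\in M$. The same formula defines the $E$-type of any coheir of $p$. There are countably many such $d$, so it suffices to show that $d$ determines $p$.

Let $q$ be another non-realised type with the same $d$. In an elementary extension choose $a_i$ realising over $Ma_0\ldots a_{i-1}$ a coheir of $p$ for even $i$, and of $q$ for odd $i$. For $\bar m$ in $M$ and $i_1<\dots<i_r$, the value of $E(a_{i_1},\ldots,a_{i_r},\bar m)$ depends only on $r$ and $\bar m$. This follows by induction on $r$, using $d$ to eliminate $a_{i_r}$. Thus the $a_i$ are twins over any finite $C\subset M$. Realising their type over $C$ inside $M$, we see that $a_0$ and $a_1$ have the same type over $C$. Hence $p=q$.
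\end{proof}

\section{Hypergraphs whose group is not 2-transitive}
The case $k=3$ of Theorem~\ref{A}(i) is \cite[Theorem A(i)]{ahm}. So we assume that $k\geq4$ and that $M$ satisfies the hypotheses of Theorem~\ref{A}(i), and we seek a contradiction.

\subsection{Words}
By Theorem~\ref{known}(i), $G$ preserves a linear order $<$. As $G$ is transitive on 2-subsets, this order is dense without endpoints. The group has one orbit on $(k-1)$-sets, and two on $k$-sets since $M$ is neither complete nor null. By Ramsey's theorem and complementation we may assume there is an infinite null set.

We write finite sets in increasing order by juxtaposition. A $(k-1)$-set $A$ divides the rest of $M$ into $k$ open intervals, its \emph{gaps}, numbered from the left. The \emph{word} of a $(k+1)$-set $B=b_1\ldots b_{k+1}$ is $w_1\ldots w_{k+1}$, where $w_i=E(B\setminus\{b_i\})$. Its \emph{weight} is the number of 1s. Let $W$ be the set of words which occur. Since $G$ preserves the order, we have the following.
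\begin{enumerate}
\item[(H1)] For each $(k-1)$-set $A$, the group $G_{(A)}$ has exactly two orbits on each gap. They are distinguished by $E(A\cup\{x\})$.
\item[(H2)] Each $(k-1)$-set and each null $k$-set extends to a null set with any prescribed finite number of points in each of the intervals it determines.
\item[(H3)] Two $(k+1)$-sets with the same number of edges are isomorphic, so lie in one orbit. Hence $W$ has at most one word of each weight, and at most $k$ non-constant words.
\item[(H4)] If $w\in W$ and $S$ is a $k$-set with $E(S)=w_i$, then $S$ is obtained by deleting the $i$th point from a set with word $w$.
\end{enumerate}

Let $\cI$ be the set of $t\in\{1,\ldots,k\}$ such that $w_t\geq w_{t+1}$ for all $w\in W$. Equivalently, $E$ is a non-decreasing function of the $t$th point of a $k$-set. Define $\cD$ in the same way with $w_t\leq w_{t+1}$, so that $E$ is non-increasing in the $t$th point. By (H1), $\cI\cap\cD=\emptyset$. If $t\in\cI$, the points completing an edge with $A$ form a proper non-empty final segment of gap $t$; if $t\in\cD$, they form a proper non-empty initial segment.

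For $1\leq i\leq k$ put
$$\lambda_i=1^i0^{k+1-i},\qquad \rho_i=0^i1^{k+1-i}.$$
Reversing the order reverses words, replaces $t$ by $k+1-t$, and interchanges $\cI$ with $\cD$ and $\lambda$ with $\rho$. So every assertion below has a \emph{mirror image}, which also holds.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $A$ is a $(k-1)$-set and $E(A\cup\{x\})$ is constant on a non-empty final segment of gap $t$, then $t\in\cI\cup\cD$.
\item[(ii)] $\cI$ does not contain two consecutive integers.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $t\notin\cI\cup\cD$, each of the two orbits on the gap has a point below a point of the other. So both orbits are cofinal in the gap.

(ii) Suppose $t,t+1\in\cI$, and take a non-edge $PxyT$ with $|P|=t-1$. Choose $y'$ with $P<y'<x$, and then $x'$ such that $Px'y'T$ is an edge. Increasing $y'$ to $y$ and then $x'$ to $x$ shows that $PxyT$ is an edge, a contradiction.
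\end{proof}

For $1\leq t\leq k$, a \emph{$t$-word} is a word whose last block of 1s begins in place $t+1$.

\begin{lemma}\label{twords}
\begin{enumerate}
\item[(i)] If $t\notin\cI$ then $W$ contains a $t$-word.
\item[(ii)] $W$ contains some $\lambda_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) There is a $(k+1)$-set $PxyT$, with $|P|=t-1$, such that $PxT$ is an edge and $PyT$ is not. By (H2) there is an arbitrarily large $Y$ with $y<Y<T$ such that $PYT$ is null. By Ramsey's theorem we may assume that $|Y|>k$ and that, for $(k-t)$-sets $Z\subseteq Y\cup T$, the value $E(PxZ)$ depends only on $Z\cap T$. This value is 1 when $Z\cap T=T$. Let $T'\subseteq T$ be minimal giving the value 1, and take $Y'\subseteq Y$ with $|PxY'T'|=k+1$. Then $Y'\neq\emptyset$. Deleting $x$ from $PxY'T'$ leaves a non-edge, deleting a point of $Y'$ leaves an edge, and deleting a point of $T'$ leaves a non-edge. So its word is a $t$-word.

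(ii) Take an edge $T$ and a large null set $Y<T$. We may assume that, for $k$-sets $Z\subseteq Y\cup T$, the value $E(Z)$ depends only on $Z\cap T$. A minimal $T'$ giving the value 1 is non-empty, and a $(k+1)$-set $Y'T'$ with $Y'\subseteq Y$ has word $\lambda_{|Y'|}$.
\end{proof}

\begin{lemma}\label{lambda}
Let $t\in\cI$. Let $t'$ be the next element of $\cI$, or $k+1$ if there is none. Then $\lambda_i\in W$ for some $i$ with $t\leq i<t'$.
\end{lemma}
\begin{proof}
If $t=k$, a null $k$-set followed by a sufficiently large point has word $\lambda_k$. So suppose $t<k$. Then $t'\geq t+2$, by Lemma~\ref{basic}(ii).

Take a null set $LaR$ with $L,R$ large. We write $L^i$ for an $i$-subset of $L$, and likewise $R^i$. As $t\in\cI$, we can choose $x$ with $L<x<a$ so close to $a$ that all sets $L^{t-1}xaR^{k-1-t}$ are edges. By Ramsey's theorem we may shrink $L$ and $R$, keeping at least $k$ points in each, so that
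$$\phi_i=E(L^ixR^{k-1-i}),\qquad \gamma_i=E(L^ixaR^{k-2-i})$$
do not depend on the subsets chosen. Put also $\phi_k=\gamma_{k-1}=0$. The sets $L^ixR^{k-i}$ and $L^ixaR^{k-1-i}$ have words
$$u_i=\phi_{i-1}^{\,i}\,0\,\phi_i^{\,k-i}\quad(1\leq i\leq k),\qquad
v_i=\gamma_{i-1}^{\,i}\,0\,\phi_i\,\gamma_i^{\,k-1-i}\quad(1\leq i\leq k-1).$$
We have $\gamma_{t-1}=1$. Also $\phi_{t'-1}=0$: if $t'\leq k$, this follows by increasing $x$ to $a$.

If $\phi_j=1$ for some $j$ with $t\leq j<t'$, then $u_i=\lambda_i$ for some $i$ with $j<i<t'$. So assume $\phi_t=\phi_{t+1}=0$. If $\gamma_t=0$ then $v_t=\lambda_t$. Otherwise $t\leq k-2$, and $v_t=1^t001^{k-1-t}$ has weight $k-1$. The word $v_{t+1}=1^{t+1}00\gamma_{t+1}^{\,k-2-t}$ is different from $v_t$, so by (H3) it has a different weight. This forces $v_{t+1}=\lambda_{t+1}$.
\end{proof}

\subsection{Determination of the words}
Lemmas~\ref{twords}(i) and \ref{lambda} supply one non-constant word for each $t\in\{1,\ldots,k\}$. These words are distinct, since no $\lambda_i$ is a $t$-word. By (H3) there are no others. With Lemma~\ref{twords}(ii) and the mirror images, this gives the following.

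\begin{corollary}\label{tight}
\begin{enumerate}
\item[(i)] For $1\leq t\leq k$, the set $W$ contains at most one $t$-word, and at most one word whose first block of 1s ends in place $t$.
\item[(ii)] $\cI$ and $\cD$ are non-empty. If $\rho_i\in W$ then $i\leq\max\cD$.
\end{enumerate}
\end{corollary}

\begin{lemma}\label{spread}
Let $t\in\cI$ with $t\leq k-1$. Then $t+1\in\cD$, and if $t\geq2$ then $t-1\in\cD$.
\end{lemma}
\begin{proof}
Fix a null $k$-set $S=s_1\ldots s_k$.

Suppose $t\leq k-2$. For all $x<s_{t+1}$ sufficiently close to $s_{t+1}$, the word of $S\cup\{x\}$ begins $1^t0$. By Corollary~\ref{tight}(i), this word does not depend on $x$. Its last letter is $E(A\cup\{x\})$, where $A=S\setminus\{s_k\}$, and $s_{t+1}$ is the right end of gap $t+1$ of $A$. So $t+1\in\cD$ by Lemma~\ref{basic}.

Suppose $2\leq t\leq k-1$. For all $x<s_t$ sufficiently close to $s_t$, the word of $S\cup\{x\}$ ends with $001^{k-t}$. (The second 0 arises because lowering the $t$th point of $S$ cannot create an edge.) This is a $(t+1)$-word, so it does not depend on $x$. Its first letter is $E(A\cup\{x\})$, where now $A=S\setminus\{s_1\}$, and $s_t$ is the right end of gap $t-1$ of $A$. So $t-1\in\cD$ by Lemma~\ref{basic}.

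It follows that, for $x$ close to $s_t$, the first $t-1$ letters of this last word are 0. Thus $\rho_{t+1}\in W$. When $t=k-1$, Corollary~\ref{tight}(ii) now gives $k\in\cD$, which was the remaining assertion.
\end{proof}

\begin{proposition}\label{words}
The integers $1,\ldots,k$ lie alternately in $\cI$ and $\cD$, in one order or the other. The non-constant words are the $\lambda_t$ for $t\in\cI$ and the $\rho_t$ for $t\in\cD$. Moreover, $k$ is odd.
\end{proposition}
\begin{proof}
If $\cI=\{k\}$ and $\cD=\{1\}$, then Lemma~\ref{lambda} and its mirror image give two words $\lambda_k,\rho_1$ of weight $k$. So Lemma~\ref{spread} or its mirror image applies to some $t$, and $\cI\cup\cD$ meets $\{2,\ldots,k-1\}$. Repeated application gives the alternation.

Let $t\in\cI$. The word $\lambda_{t+1}$ cannot occur when $t+1\in\cD$, so Lemma~\ref{lambda} gives $\lambda_t\in W$. Likewise $\rho_t\in W$ for $t\in\cD$. This accounts for $k$ words. If $k$ were even, then for $t\in\cI$ both $\lambda_t$ and $\rho_{k+1-t}$ would occur, and both have weight $t$.
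\end{proof}

For odd $k$ the words just listed have distinct weights, so counting cannot finish the proof. (Such lists also arise from triangulations of cyclic polytopes; see \cite{thomas}.)

\subsection{Proof of Theorem~\ref{A}}
It remains to treat odd $k\geq5$. The argument is close in spirit to the result of \cite{hmmnt} that a 3-indiscernible $\omega$-categorical weakly o-minimal structure is $n$-indiscernible for all $n$. We give a direct proof, as we have no control over sets with more than $k+1$ points.

\medskip\noindent\emph{Proof of Theorem~\ref{A}(i).}
Choose $t\in\cD\cap\{2,3\}$, so $2\leq t\leq k-2$. Fix a $(k-1)$-set $PabcT$ with $|P|=t-2$, and let $H$ be its pointwise stabiliser. For points between $P$ and $T$ write
$$[v_1v_2v_3v_4]=E(Pv_1v_2v_3v_4T).$$
This is non-decreasing in $v_1$ and $v_3$, and non-increasing in $v_2$ and $v_4$. The \emph{local word} of $v_1\ldots v_5$ consists of the five letters of the word of $Pv_1\ldots v_5T$ obtained by deleting the $v_i$. By Proposition~\ref{words} it is one of
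$$00000,\quad 11111,\quad 10000,\quad 11100,\quad 00111,\quad 00001.$$
By (H1), the sets
$$X=\{x\in(a,b):[axbc]=0\},\qquad Y=\{y\in(b,c):[abyc]=0\}$$
are $H$-orbits. On $X\times Y$ define $p(x,y)=[axby]$ and $q(x,y)=[xbyc]$. Then $p$ is non-increasing in both variables, and $q$ is non-decreasing in both. The local word of $axbyc$ has first letter $q(x,y)$, second letter 0 and last letter $p(x,y)$. So $p$ and $q$ are never both 1.

\medskip\noindent\emph{Claim 1.} For each $x\in X$ there are $y^-<y$ in $Y$ with $p(x,y^-)=1$, $p(x,y)=0$ and $q(\cdot,y^-)=q(\cdot,y)$.

\emph{Proof of Claim.} It suffices to find one such $x$. By (H2) choose $y^-,y$ with $Paby^-ycT$ null; they lie in $Y$. For $u\in X$ the local word of $uby^-yc$ begins with 0. So its third and fourth letters agree, that is, $q(u,y)=q(u,y^-)$. By (H4), applied to $\rho_{t+2}$ and $Paby^-yT$, there is $x\in(a,b)$ such that $axby^-y$ has local word $00001$. Then $[axby^-]=1$ and $[axby]=0$. Finally $[axbc]\leq[axby]$, so $x\in X$.

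\medskip\noindent\emph{Claim 2.} For each $y\in Y$ there are $z<z^+$ in $X$ with $q(z,y)=0$, $q(z^+,y)=1$ and $p(z,\cdot)=p(z^+,\cdot)$.

This is the mirror image of Claim 1.

\medskip
Define an $H$-invariant digraph on $X$ by putting $u\to v$ if there is $y\in Y$ with $p(u,y)=q(v,y)=0$. Let $x\in X$, and take $y^-,y$ as in Claim 1. As $p(x,y^-)=1$, we have $q(x,y)=q(x,y^-)=0$. So $x\to x$ for every $x\in X$. Now take $z,z^+$ for this $y$ as in Claim 2, and put $F(x)=z^+$. Then $x\to z$. Also $z\to z^+$, since $z^+\to z^+$ and $p(z,\cdot)=p(z^+,\cdot)$.

Suppose that $u\leq x$ and that $u\to v$ is witnessed by $y'$. Then $p(x,y')\leq p(u,y')=0$, so $y'>y^-$. Hence
$$q(z^+,y')\geq q(z^+,y^-)=q(z^+,y)=1,$$
and therefore $v<F(x)$. In particular $x<F(x)$.

Fix $x_0\in X$ and put $x_{n+1}=F(x_n)$. Each $x_n$ can be reached from $x_0$ by a directed path. But by induction a directed path of length at most $n$ from $x_0$ ends at a point $\leq x_n$. So infinitely many distances from $x_0$ occur, and $H_{x_0}$ has infinitely many orbits on $X$. This is impossible by (H3), as $H_{x_0}$ is the pointwise stabiliser of a $k$-set. \hfill$\Box$

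\medskip\noindent\emph{Proof of Theorem~\ref{A}(ii).}
Consider the finite linearly ordered $k$-hypergraphs in which every $(k+1)$-set with exactly $k$ edges has word $01^k$. Amalgamate two of these by adding no edges and extending the orders in any way. A $(k+1)$-set contained in neither factor then has at most two edges, so we have an amalgamation class. Let $(M,<,E)$ be its Fra\"iss\'e limit. Isomorphic subhypergraphs on at most $k$ points are isomorphic as ordered hypergraphs, so $(M,E)$ is ${\leq}k$-set-homogeneous. For distinct $x,y$, we have $x<y$ if and only if they lie in a $(k+1)$-set with exactly $k$ edges, all containing $x$. So $\Aut(M,E)$ preserves the order. \hfill$\Box$

\section{Countably infinite set-homogeneous graphs}
Let $\Gamma$ be an infinite set-homogeneous graph. By Theorem~\ref{known}(ii) we may assume that $\Gamma$ is ${\leq}3$-homogeneous, and we must prove it homogeneous. If $\Gamma$ is disconnected, then all non-adjacent pairs lie in different components. So $\Gamma$ is a disjoint union of cliques of equal size, and is homogeneous. We therefore assume throughout this section that $\Gamma$ and $\overline\Gamma$ are connected. These assumptions are preserved by complementation.

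\subsection{Twins in graphs}
The first lemma belongs to the circle of results in \cite{hls} on reorderings of indiscernible sequences. We include a short proof.

\begin{lemma}\label{mix}
Let $I\subseteq\Gamma$ be an indiscernible sequence of order type $\mathbb Q$. Suppose that for each $n\geq1$ there are $L<b<c<R$ in $I$, with $|L|=|R|=n$, and $g\in G$ mapping these points into $I$ so that
$$(L\cup\{c\})^g<(\{b\}\cup R)^g.$$
Then $I$ is totally indiscernible.
\end{lemma}
\begin{proof}
Let $H_n\leq S_n$ be the group of permutations preserving the type of an increasing $n$-tuple from $I$. If an automorphism maps an $n$-subset of $I$ into $I$, the resulting rearrangement lies in $H_n$.

Fix $n$ and apply the hypothesis to a much larger number. By Ramsey's theorem we may shrink $L$ and $R$ to $n+1$ points each, so that $g$ is monotone on each of them, $c^g$ lies on one side of $L^g$, and $b^g$ lies on one side of $R^g$. The restriction of $g$ to $L\cup R$ gives $h\in H_{2n+2}$ which preserves the two halves and reverses those on which $g$ is decreasing. Discard one point from each of $L$ and $R$, and follow $g$ by an automorphism rearranging the image of $LbcR$ according to $h$. We may thus assume that $g$ is increasing on $L$ and on $R$.

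If the images are in the order $LcbR$, restrictions of $g$ give all transpositions $(j\ j{+}1)$ in $H_n$. If $c^g<L^g$, restrictions to subsets of $L\cup\{c\}\cup R$ give all cycles $(1\,2\cdots j)$ in $H_n$. The case $R^g<b^g$ is symmetric. In each case $H_n=S_n$.
\end{proof}

\begin{lemma}\label{sym}
If $\Gamma$ has an infinite independent set, then $G$ induces the full symmetric group on every finite independent set. The same holds for cliques.
\end{lemma}
\begin{proof}
Let $I$ be an independent indiscernible sequence of order type $\mathbb Q$. By set-homogeneity it suffices to verify the hypothesis of Lemma~\ref{mix}. Theorem~\ref{known}(v), applied to $\overline\Gamma$, gives a vertex of $\Gamma$ adjacent to exactly two vertices of some independent triple. So by ${\leq}3$-homogeneity there are $a<b<c$ in $I$ and a vertex $x$ adjacent to $a$ and $c$ but not $b$. Choose $\epsilon,\delta\in\{0,1\}$ such that $E(\{x,u\})=\epsilon$ for infinitely many $u<a$ in $I$, and $E(\{x,u\})=\delta$ for infinitely many $u>c$ in $I$.

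Suppose $(\epsilon,\delta)=(0,1)$. Then $I$ has a subset on which the adjacency pattern of $x$ is $0^n101^n$, and one on which it is $0^{n+1}1^{n+1}$. With $x$ added, these give isomorphic graphs, each a star with centre $x$ together with isolated vertices. An automorphism taking the first to the second fixes $x$, so it is as required. If $(\epsilon,\delta)=(1,0)$, use the patterns $1^n010^n$ and $1^{n+1}0^{n+1}$.

Suppose $\epsilon=\delta$. Then $x$ has all patterns $0^n110^n$ if $\epsilon=0$, and all patterns $1^n01^n$ if $\epsilon=1$. Take many blocks $A_1<A_2<\cdots<A_m$ in $I$, of size 2 if $\epsilon=0$ and of size 1 if $\epsilon=1$. By indiscernibility there are vertices $x_i$ whose adjacency to $\bigcup_j A_j$ differs from $\epsilon$ exactly on $A_i$. The $x_i$ are distinct and lie outside $I$. By Ramsey's theorem we may assume that $m=2n+2$ and that they form a clique or an independent set.

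For an $(n+1)$-set $Z\subset\{1,\ldots,m\}$ put $S_Z=\bigcup_jA_j\cup\{x_i:i\in Z\}$. These graphs are all isomorphic. They have three kinds of vertices: those in blocks not indexed by $Z$, those in blocks indexed by $Z$, and the $x_i$. The respective degrees are $0$, $1$ and at least $2$ if $\epsilon=0$. They are $n+1$, $n$ and at least $2n+1$ if $\epsilon=1$. So isomorphisms preserve the three kinds. Take $g\in G$ mapping $S_Z$ to $S_{Z'}$, where
$$Z=\{n+1,n+3,\ldots,2n+2\},\qquad Z'=\{n+2,n+3,\ldots,2n+2\}.$$
Choosing one point from each block gives the hypothesis of Lemma~\ref{mix}.

The assertion on cliques follows by complementation.
\end{proof}

\begin{proposition}\label{twins}
$\Gamma$ has symmetric twins.
\end{proposition}
\begin{proof}
We use Lemma~\ref{reduce}. Let $I$ be indiscernible over $C$, with no twin in $C$, and let $\bar c$ enumerate $C$. Suppose that $I$ is not totally indiscernible over $C$. Then for some $n$, interchanging a certain pair of consecutive terms of an increasing $n$-tuple changes its type over $C$.

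Let $m$ be large. Choose a finite $A\subset I$ with $m$ marked pairs of consecutive points, and with at least $n+m$ unmarked points before, between and after these pairs. By Lemma~\ref{sym}, for $0\leq j\leq m$ there is $g_j\in G$ which swaps each of the first $j$ pairs and fixes the rest of $A$. Put $\bar c_j=\bar c^{\,g_j}$.

Consider the least size of a set $D\subseteq A$ such that $\bar c$ and $\bar c_j$ have the same type over $A\setminus D$. We claim that it is $j$. If $D$ has one point from each swapped pair, then $g_j$ is increasing on $A\setminus D$, so the types agree. If $|D|<j$, some swapped pair is disjoint from $D$. This pair and $n-2$ suitable unmarked points outside $D$ show that the types differ. Hence the $m+1$ configurations $(\bar c,\bar c_j,A)$ lie in distinct $G$-orbits.

However, in the graph on $C\cup C^{g_j}\cup A$, the set $A$ is a twin class, and it is the only one with more than $2|C|$ elements. So the number of isomorphism types of these graphs is bounded in terms of $|C|$. Each such graph determines $A$, and allows boundedly many choices of $(\bar c,\bar c_j)$. By set-homogeneity the number of orbits of configurations is bounded independently of $m$, a contradiction.
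\end{proof}

\begin{corollary}\label{stablegraph}
If the adjacency formula is stable, then $\Gamma$ is homogeneous.
\end{corollary}
\begin{proof}
By Lemma~\ref{omegastable}, $\Gamma$ is $\omega$-stable. The finite subgraphs given by Theorem~\ref{chl}(i) are set-homogeneous, so they are homogeneous by Theorem~\ref{known}(iii). Any finite partial isomorphism of $\Gamma$, together with any further vertex, lies inside one of them, and so extends to that vertex. Now use back-and-forth.
\end{proof}

\subsection{Blow-ups}
For a finite graph $B$, the \emph{blow-up} $B[t]$ is obtained by replacing each vertex by an independent set of size $t$, and each edge by a complete bipartite graph. Let $\cB=\cB(\Gamma)$ be the class of finite graphs $B$ such that $B[t]$ embeds in $\Gamma$ for all $t$. It is closed under subgraphs and blow-ups. Call a finite graph \emph{good} if every isomorphism between two of its copies in $\Gamma$ extends to an automorphism. By set-homogeneity, it is good provided $G$ induces the full automorphism group on one copy.

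\begin{lemma}\label{amalg}
Every member of $\cB$ is good, and $\cB$ has the joint embedding and amalgamation properties.
\end{lemma}
\begin{proof}
Let $U\in\cB$, and let $B$ be obtained from $U$ by identifying vertices with the same neighbourhood. By $\omega$-categoricity $B[\omega]$ embeds in $\Gamma$, say with classes $J_v$ for $v\in B$. We regard $U$ as a subset of this copy. By Proposition~\ref{twins}, any injection between finite subsets of $\bigcup J_v$ which preserves each class is induced by $G$.

An automorphism $\tau$ of $U$ induces an automorphism $\sigma$ of $B$. Choose distinct integers $n_v\geq|U|$. Choose finite sets $S,S'\subset\bigcup J_v$, with $U\subseteq S$, such that $|S\cap J_v|=|S'\cap J_{\sigma(v)}|=n_v$ for all $v$. Then $S\cong S'$, so $S^g=S'$ for some $g\in G$. Since $g$ preserves the relation of having the same neighbourhood, and the $n_v$ are distinct, it maps $S\cap J_v$ into $J_{\sigma(v)}$. Thus $\tau$ differs from $g|_U$ by a map preserving each class, and is induced by $G$.

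Now let $B_1,B_2\in\cB$ have a common subgraph $A$, possibly empty. As $A[t]$ is good, we can embed $B_1[t]$ and $B_2[t]$ so that the embeddings agree on $A[t]$. Given $s$, take $t$ large. Shrink the classes outside $A[t]$ to make them pairwise disjoint, and then by Ramsey's theorem so that any two are completely joined or have no edges between them. This embeds $D[s]$ for some amalgam $D$ of $B_1$ and $B_2$ over $A$. One such $D$ occurs for infinitely many $s$, and it lies in $\cB$.
\end{proof}

\begin{corollary}\label{LW}
If $K_2+K_1\in\cB$, then $\cB$ is the class of all finite graphs, or of all finite $K_n$-free graphs for some $n\geq3$.
\end{corollary}
\begin{proof}
By Fra\"iss\'e's theorem, $\cB$ is the age of an infinite homogeneous graph. It contains $K_2+K_1$, the three-vertex path, and all graphs without edges. Apply Theorem~\ref{known}(iv).
\end{proof}

The next lemma produces large blow-ups. Its last step is a standard argument on almost invariant sets; compare \cite{bpp}.

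\begin{lemma}\label{nonsplit}
Let $X\subseteq\Gamma$ be an orbit of a subgroup $H\leq G$, and suppose $X$ contains an infinite clique and an infinite independent set. Then either $K_s[s]$ embeds in $X$ for all $s$, or its complement $sK_s$ embeds in $X$ for all $s$.
\end{lemma}
\begin{proof}
Otherwise, Theorem~\ref{known}(vi) and compactness give $r$ and a partition $X=V_0\cup V_1$ with no $K_r$ in $V_0$ and no $\overline K_r$ in $V_1$. Both parts are infinite. By Ramsey's theorem, $|V_0^h\,\triangle\,V_0|$ is bounded for $h\in H$. So the indicator functions of the sets $V_0^h$ form a bounded subset of the affine Hilbert space $1_{V_0}+\ell^2(X)$, on which $H$ acts by isometries. The circumcentre of this subset is an $H$-invariant function on $X$, so is constant. But no constant function lies in $1_{V_0}+\ell^2(X)$.
\end{proof}

\begin{lemma}\label{unstable}
If the adjacency formula is unstable, then $K_2+K_1$ lies in $\cB(\Gamma)$ or in $\cB(\overline\Gamma)$.
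\end{lemma}
\begin{proof}
There is an indiscernible sequence $(a_i,b_i)_{i\in\mathbb Q}$ such that, for $i\neq j$, the vertices $a_i$ and $b_j$ are adjacent exactly when $i<j$. If the $a_i$ and the $b_i$ both form independent sets, then
$$a_1,\ldots,a_t,\quad b_{t+1},\ldots,b_{2t},\quad a_{2t+1},\ldots,a_{3t}$$
form a copy of $(K_2+K_1)[t]$. If both form cliques, argue in $\overline\Gamma$. So by symmetry we may assume that the $a_i$ are independent and the $b_i$ form a clique.

Suppose that, for some $t\geq2$, neither $(K_2+K_1)[t]$ nor its complement embeds in $\Gamma$. Put $B_0=\{b_1,\ldots,b_t\}$ and $A_0=\{a_{t+1},\ldots,a_{2t}\}$. Let $X$ be the set of vertices adjacent to all of $B_0$ and none of $A_0$. It contains $a_i$ and $b_i$ for all $i<0$. It embeds neither $K_{t,t}$, because of $A_0$, nor $2K_t$, because of $B_0$.

For $x\in X$, the graph on $A_0\cup B_0\cup\{x\}$ is $K_{t+1}+\overline K_t$. This graph is good by Proposition~\ref{twins}, since $K_\omega+\overline K_\omega$ embeds in $\Gamma$. So $X$ is an orbit of $G_{(A_0\cup B_0)}$, contradicting Lemma~\ref{nonsplit}.
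\end{proof}

\subsection{Proof of Theorem~\ref{B}}
In the next two lemmas we assume that $\cB$ is the class of finite $K_n$-free graphs, where $n\geq3$. Thus all these graphs embed in $\Gamma$ and are good.

\begin{lemma}\label{join}
For some $t$, the graph $K_t\vee\overline K_t$ does not embed in $\Gamma$.
\end{lemma}
\begin{proof}
Suppose otherwise, so that $K_\omega\vee\overline K_\omega$ embeds. Let $C$ be a clique of size $t$. Then $N(C)$ contains an infinite clique and an infinite independent set, and by Lemma~\ref{sym} it is an orbit of $G_{(C)}$. As $K_n\notin\cB$, Lemma~\ref{nonsplit} shows that $N(C)$ embeds $sK_s$ for all $s$. This holds for every $t$, so $\cB(\overline\Gamma)$ contains $K_2+K_1$ and all complete graphs. By Corollary~\ref{LW}, $\overline\Gamma$ embeds every finite graph. Hence so does $\Gamma$, contradicting $K_n\notin\cB$.
\end{proof}

\begin{lemma}\label{noKn}
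$K_n$ does not embed in $\Gamma$.
\end{lemma}
\begin{proof}
Put $F_j(t)=K_j[t]\vee K_{n-j}$. Suppose that $K_n$ embeds, and let $j$ be greatest such that $F_j(t)$ embeds for all $t$. Then $0\leq j<n$. Fix $t$ so large that neither $F_{j+1}(t)$ nor $K_t\vee\overline K_t$ embeds.

\medskip\noindent\emph{Case 1: $j\geq1$.}
Let $Q$ be a copy of $K_{j-1}[t]\vee K_{n-j-1}$. It has clique number $n-2$, so $Q\vee\overline K_s$ embeds and is good for each $s$. Hence $N(Q)$ is a single $G_{(Q)}$-orbit, containing arbitrarily large independent sets.

For a finite independent $J\subset N(Q)$ put $Z(J)=N(Q\cup J)$. Its size depends only on $|J|$, and it is non-empty by the choice of $j$. If $|J|\geq t$, then $Z(J)$ embeds neither $\overline K_t$ nor $K_t$, by the choice of $t$, so it is finite. Choose $s\geq t$ for which this size is least. Then $Z(J)=Z(J')$ whenever $J\subseteq J'$ and $|J|\geq s$.

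The graph $N(Q)$ does not embed $K_{t,t}$, as this would give $F_{j+1}(t)$. So by Ramsey's theorem any two sufficiently large independent sets $J,J'\subset N(Q)$ have $s$-subsets whose union is independent. It follows that $Z(J)=Z(J')$. This common value is a finite non-empty $G_{(Q)}$-invariant subset of the infinite orbit $N(Q)$, a contradiction.

\medskip\noindent\emph{Case 2: $j=0$.}
Now $K_{n-1}\vee\overline K_t$ does not embed. Let $Q\cup\{a,b,z\}$ be a clique of size $n$, where $|Q|=n-3$. Let $Y$ be the set of vertices of $N(Q)$ adjacent to neither $a$ nor $b$. For a finite independent $J\subset Y$ put $Z(J)=N(Q\cup\{a,b\}\cup J)$. Again its size depends only on $|J|$.

The set $N(Q\cup\{z\})$ contains arbitrarily large independent sets, as $K_{n-2}\vee\overline K_s$ is $K_n$-free. Fewer than $t$ vertices of such a set are adjacent to $a$, and fewer than $t$ are adjacent to $b$. So $z\in Z(J)$ for some arbitrarily large $J$, and therefore every $Z(J)$ is non-empty. If $|J|\geq t$, then $Z(J)$ contains no edge and no $\overline K_t$, since either would give $K_{n-1}\vee\overline K_t$. So $Z(J)$ is finite. As before, there is $s\geq t$ such that $Z(J)=Z(J')$ whenever $J\subseteq J'$ and $|J|\geq s$.

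The graph $Q\vee(K_2+K_{s,s}+\overline K_s)$ is $K_n$-free, and $K_{n-1}$ is good. So $Y$ contains a copy of $K_{s,s}+\overline K_s$, say with sides $J_1,J_2$ and set of isolated vertices $J_3$. Since $J_1\cup J_3$ and $J_2\cup J_3$ are independent, $Z(J_1)=Z(J_3)=Z(J_2)$. Take $z'$ in this set and $u\in J_1$. Then $Q\cup\{z',u\}$ is a clique of size $n-1$ joined to all of $J_2$, a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{B}.}
The listed graphs are set-homogeneous by Theorem~\ref{known}(ii). Conversely, let $\Gamma$ be as at the start of this section. By Corollary~\ref{stablegraph} and Lemma~\ref{unstable} we may assume, after complementation, that $K_2+K_1\in\cB$. By Corollary~\ref{LW} and Lemma~\ref{noKn}, every finite subgraph of $\Gamma$ lies in $\cB$. All of them are good by Lemma~\ref{amalg}, so $\Gamma$ is homogeneous. \hfill$\Box$

\section{Stable hypergraphs, further questions}
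\subsection{The stable case}
\noindent\emph{Proof of Theorem~\ref{C}.}
Let $M$ be as in the theorem. In a stable theory indiscernible sequences are totally indiscernible, so $M$ is $\omega$-stable by Lemmas~\ref{reduce} and \ref{omegastable}. As $k\geq3$, the group $G$ is transitive on 2-subsets, and hence primitive.

Take $X$ as in Theorem~\ref{chl}(ii). By Neumann's separation lemma (see \cite{cameron}), the finite sets $\acl(a)\cap X$ and $\acl(b)\cap X$ are disjoint for some distinct $a,b\in M$. They are therefore disjoint for all distinct $a,b$. So each vertex is definable over an element of $X$, and $M$ has Morley rank 1. By primitivity it is strongly minimal.

Independent $k$-tuples in a strongly minimal set form one orbit. If the geometry were affine or projective, there would be a minimal dependent set with more than $k$ points. All its $k$-subsets are independent, so as a hypergraph it is isomorphic to an algebraically independent set of the same size. This contradicts set-homogeneity. By Theorem~\ref{chl}(iii) the geometry is degenerate. So all $k$-sets lie in one orbit. \hfill$\Box$

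\subsection{Further questions}
The count in Corollary~\ref{tight} depends on having at most one word of each weight. If $G$ preserves only a linear betweenness relation or a separation relation, several words can share a weight, and the count is no longer exact. The alternatives involving these relations in \cite[Theorems B(iii) and C(ii)]{ahm} therefore remain open.

The proof of Theorem~\ref{B} uses that a blow-up of a graph is determined by the graph. For $k\geq3$ one must also specify the edges which contain two copies of one vertex, and we have not found an invariant way of doing so. The main remaining question is the one raised in \cite{ahm}.

\begin{problem}
For $k\geq3$, is every infinite set-homogeneous $k$-hypergraph either homogeneous or, up to complementation, one of $M_3,N_3,M_4,M_6$?
\end{problem}

By Theorems~\ref{A} and \ref{C}, any further example has a 2-transitive automorphism group and an unstable theory.

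\begin{thebibliography}{99}
\bibitem{ahm} A. Assari, N. Hosseinzadeh, D. Macpherson, Set-homogeneous hypergraphs, arXiv:2202.09613.
\bibitem{bpp} L. Brailovsky, D. V. Pasechnik, C. E. Praeger, Subsets close to invariant subsets for group actions, Proc. Amer. Math. Soc. 123 (1995).
\bibitem{cameron} P. J. Cameron, \emph{Oligomorphic permutation groups}, Cambridge University Press, 1990.
\bibitem{chl} G. Cherlin, L. Harrington, A. H. Lachlan, $\aleph_0$-categorical, $\aleph_0$-stable structures, Ann. Pure Appl. Logic 28 (1985), 103--135.
\bibitem{cs} M. Chudnovsky, P. Seymour, Extending the Gy\'arf\'as--Sumner conjecture, J. Combin. Theory Ser. B 105 (2014), 11--16.
\bibitem{dgms} M. Droste, M. Giraudet, H. D. Macpherson, N. Sauer, Set-homogeneous graphs, J. Combin. Theory Ser. B 62 (1994), 63--95.
\bibitem{enomoto} H. Enomoto, Combinatorially homogeneous graphs, J. Combin. Theory Ser. B 30 (1981), 215--223.
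\bibitem{gmpr} R. Gray, D. Macpherson, C. E. Praeger, G. F. Royle, Set-homogeneous directed graphs, arXiv:1011.4216.
\bibitem{hmmnt} B. Herwig, H. D. Macpherson, G. Martin, A. Nurtazin, J. K. Truss, On $\aleph_0$-categorical weakly o-minimal structures, Ann. Pure Appl. Logic 101 (2000), 65--93.
\bibitem{hls} W. Hodges, A. H. Lachlan, S. Shelah, Possible orderings of an indiscernible sequence, Bull. London Math. Soc. 9 (1977), 212--215.
\bibitem{lw} A. H. Lachlan, R. E. Woodrow, Countable ultrahomogeneous undirected graphs, Trans. Amer. Math. Soc. 262 (1980), 51--94.
\bibitem{lyz} C. H. Li, F.-G. Yin, J.-X. Zhou, The finite $k$-set homogeneous graphs, arXiv:2602.19882.
\bibitem{olariu} S. Olariu, Paw-free graphs, Inform. Process. Lett. 28 (1988), 53--54.
\bibitem{pillay} A. Pillay, \emph{Geometric stability theory}, Oxford University Press, 1996.
\bibitem{ronse} C. Ronse, On homogeneous graphs, J. London Math. Soc. (2) 17 (1978), 375--379.
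\bibitem{thomas} H. Thomas, Maps between higher Bruhat orders and higher Stasheff--Tamari posets, Proceedings of FPSAC 2003.
\end{thebibliography}
\end{document}
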